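# Triple vibrational resonance in the untruncated system of a particle on a rotating parabola

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study vibrational resonance (VR) of a damped particle on a rotating parabola under two periodic forces, without expanding its position-dependent mass. We derive the weak-signal response amplitude in closed form. Its relative error is proved to be of order $\omega_2^{-2}$, where $\omega_2$ is the fast frequency, uniformly over all strengths of the nonlinearity and of the fast force. A signal below the natural frequency has exactly three resonances, whose positions and common limiting height are explicit. A signal above the natural frequency is always attenuated, contrary to the existing truncated theory. On bounded ranges of the drive, the formula governs almost every initial condition, and no solution asymptotically exceeds the peak height. A separate bound with explicit constants covers the parameter values of the earlier study.

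## 1 Introduction

A rapid periodic force can increase the response of a nonlinear oscillator to a weak slow signal. This effect, named vibrational resonance by Landa and McClintock [1], is now known in mechanical, optical, electronic and neural models [2]. Single and double resonances were derived for Duffing oscillators [3], and multiple resonances for quintic ones [4]. The Morse oscillator has one resonance, whose height is the reciprocal of the product of damping and signal frequency [5].

For position-dependent mass (PDM), the subject was taken up by Roy-Layinde *et al.* [6]. Further studies concern a singular mass [7], a multistable potential [8], modulated signals [9] and the Mathews–Lakshmanan oscillator (see [2]).

The closest work is that of Kabilan, Sathish Aravindh, Venkatesan and Lakshmanan [10] on a particle on a rotating parabola. They replace the inverse mass by three terms of its binomial series and separate the slow and fast motions approximately. They conclude that VR needs an optimal range of the nonlinearity $\mu$. Their simulations also use the truncated equation. We know of no later treatment of VR in this system that removes the truncation or bounds the error.

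Several classical methods are available for this purpose. The leading-order effective potential found below is an instance of Kapitza's potential [11], whose form for variable inertia is known [12]. Higher-order averaging has been applied to VR in an overdamped bistable model [13]. Such approximations ordinarily concern bounded sets of parameters and initial data. We combine Lyapunov–Schmidt reduction [14] with a rescaling that remains regular at infinite drive and with two Lyapunov functions.

In the present work we obtain four results for the full equation, Eq. (1) below.

1. The response amplitude is found with one error bound valid for all $\mu$ and all fast amplitudes $f_2$.
2. For $\omega_1<\omega_0$ there are exactly three resonances, for every $\mu>0$. For $\omega_1>\omega_0$ there is no amplification.
3. For bounded drive, the formula describes almost all solutions, and its peak height is asymptotically optimal.
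4. At the main parameter values of [10], where the truncated formula peaks at $Q=5$, the stable states connected to rest satisfy $Q<1.68$ in the weak-signal limit.

Section 2 introduces the model. Section 3 treats large $\omega_2$, and Section 4 gives explicit estimates for $\omega_2\ge 9\omega_0$. Section 5 concludes. No simulations are used.

## 2 The dynamical model

Adding damping and two forces to the Lagrangian $\frac12[(1+\mu x^2)\dot x^2-\omega_0^2x^2]$ gives

$$(1+\mu x^2)\ddot x+\mu x\dot x^2+\alpha\dot x+\omega_0^2x=f_1\cos\omega_1t+f_2\cos\omega_2t. \tag{1}$$

We take $\mu,\alpha,\omega_0>0$ and $0<\omega_1<\omega_2/2$. The response amplitude of a solution is

$$Q=\limsup_{\tau\to\infty}\frac{2}{f_1\tau}\left|\int_0^\tau x\,e^{-i\omega_1t}dt\right|.$$

The linear system, $\mu=0$, has $Q=Q_0=[(\omega_0^2-\omega_1^2)^2+\alpha^2\omega_1^2]^{-1/2}$ for every $f_2$. Amplification means $Q>Q_0$.

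Put $u=\sqrt\mu\,x$, measure time in units of $1/\omega_0$, and define

$$\gamma=\frac{\alpha}{\omega_0},\quad \nu=\frac{\omega_1}{\omega_0},\quad \Omega=\frac1\epsilon=\frac{\omega_2}{\omega_0},\quad h=\frac{\sqrt\mu f_1}{\omega_0^2},\quad \rho=\sqrt{\frac\mu2}\,\frac{f_2}{\omega_0\omega_2}.$$

With $m(u)=1+u^2$ and $M(u)=u+u^3/3$, Eq. (1) becomes exactly

$$\frac{d^2}{dt^2}M(u)=N(u,\dot u)+\dot a+h\cos\nu t, \tag{2}$$

where $N(u,v)=u(v^2-1)-\gamma v$ and $a=\sqrt2\rho\sin\Omega t$.

A *fast state* is a solution of Eq. (2) with $h=0$ and period $T=2\pi/\Omega$. Brackets $\langle\cdot\rangle$ denote the mean over a period. The variation $\zeta$ of $M(u)$ about a fast state is governed by

$$\mathcal L\zeta=\ddot\zeta+A_1\dot\zeta+A_0\zeta,\qquad A_1=\frac{\gamma-2u\dot u}{m},\qquad A_0=\frac{1-\dot u^2}{m}+\frac{2u\dot u(2u\dot u-\gamma)}{m^2}. \tag{3}$$

By Liouville's formula the product of the Floquet multipliers is $e^{-\gamma T\langle1/m\rangle}<1$. Hence the nonreal number $e^{i\nu T}$ is never a multiplier, and $\mathcal L\zeta=e^{i\nu t}$ has a unique solution with $\zeta(t+T)=e^{i\nu T}\zeta(t)$. We define

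$$\chi=\langle e^{-i\nu t}\zeta/m\rangle,\qquad Q_{\rm w}=|\chi|/\omega_0^2 .$$

Suppose that no multiplier lies on the unit circle. The persistence theorem for hyperbolic solutions [14, Ch. IV] then gives, for small $h$, a unique solution that stays near the fast state for all time. It equals $u+h\,\mathrm{Re}\,\zeta/m+O(h^2)$ uniformly, and every solution that eventually stays near the fast state converges to it. All these solutions have $Q=Q_{\rm w}+O(h)$.

Thus $Q_{\rm w}$ is the weak-signal amplitude, the quantity approximated in [10]. It depends on $\mu$ and $f_2$ only through $\mu f_2^2$. Changing $\mu$ moves a resonance along the $f_2$ axis but cannot remove it or change its height.

## 3 Theoretical analysis

Throughout this section $\gamma$ and $\nu$ are fixed and $\epsilon$ is small.

**Exact fast motion.** Fix $R\ge3$ and $Y>\sqrt R$. For $|y|\le Y$ and $|\rho|\le R$ we seek a $2\pi$-periodic function $w(\theta)$ of zero mean such that

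$$M(U)=M(y)-\sqrt2\rho\epsilon\cos\theta+\epsilon^2w,\qquad v=\frac{\sqrt2\rho\sin\theta+\epsilon w'}{m(U)},$$

$$w''=N(U,v)-B,\qquad B=\langle N(U,v)\rangle. \tag{4}$$

For $\theta=\Omega t$ and fixed $y$ we have $v=\dot U$ and

$$\frac{d^2}{dt^2}M(U)=N(U,\dot U)+\dot a-B. \tag{5}$$

Thus $U$ is a fast state precisely when $B=0$.

At $\epsilon=0$ the right side of the equation for $w''$ does not contain $w$. Moreover, $\partial_\theta^2$ is an isomorphism between the zero-mean periodic $C^2$ and $C^0$ functions. The analytic implicit function theorem and compactness therefore give a locally unique $w$, analytic in $(y,\rho,\epsilon)$, for small $|\epsilon|$.

The problem is invariant under each of

$$(\epsilon,\theta)\to(-\epsilon,\pi-\theta),\qquad (y,w,\theta)\to(-y,-w,\theta+\pi),\qquad(\rho,\theta)\to(-\rho,\theta+\pi). \tag{6}$$

Consequently

$$B=y\,b(y^2,\rho^2,\epsilon^2),\qquad b(q,\rho^2,0)=\frac{\rho^2}{(1+q)^2}-1,$$

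with $b$ analytic. At $\epsilon=0$, $B$ is the force of the effective potential

$$V_{\rm eff}(y)=\frac{y^2}{2}+\frac{\rho^2}{2(1+y^2)}.$$

For $0\le\rho\le\frac12$ we have $b<0$. For $\frac12\le\rho\le R$ we have $\partial_qb<0<\partial_\rho b$, and $b<0$ at $q=Y^2$. Hence there is a threshold $\rho_c=1+O(\epsilon^2)$ up to which the only zero of $B$ is $y=0$, the *central state*. Above it there are two more zeros, the *side states*, with $y^2=\rho-1+O(\epsilon^2)$. This value of $y^2$ is analytic in $(\rho,\epsilon^2)$, also at the threshold.

**Response to the signal.** For $\lambda$ in a fixed complex disc we solve $\mathcal L\zeta=\Delta e^{\lambda t}$ with $\zeta=e^{\lambda t}(1+\epsilon^2\phi(\theta))$ and $\langle\phi\rangle=0$. The unknowns $\phi$ and $\Delta$ satisfy

$$\phi''+\epsilon(2\lambda+A_1)\phi'+(\lambda^2+A_1\lambda+A_0)(1+\epsilon^2\phi)=\Delta. \tag{7}$$

This linear problem is uniquely solvable at $\epsilon=0$, and hence for small $\epsilon$, with analytic dependence on the parameters. Put

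$$D(\lambda)=\frac{\Delta(\lambda)}{\langle(1+\epsilon^2\phi)/m\rangle},\qquad\text{so that}\qquad \chi=\frac1{D(i\nu)}.$$

By (6), $D$ is even in $y$, $\rho$ and $\epsilon$. Averaging Eq. (7) at $\epsilon=0$ gives, with $m=m(y)$,

$$D=m\lambda^2+\gamma\lambda+1-\rho^2/m^2+4y^2\rho^2/m^3.$$

Inserting $y=0$ or $m=\rho$, we obtain $D=D_0+\epsilon^2F$, where

$$D_0=\begin{cases}\lambda^2+\gamma\lambda+1-\rho^2&\text{(central state)},\\ \rho\lambda^2+\gamma\lambda+4-4/\rho&\text{(side states)}.\end{cases} \tag{8}$$

The remainder $F$ is analytic in $(\rho^2,\epsilon^2,\lambda)$ on the central branch and in $(\rho,\epsilon^2,\lambda)$ on the side branch.

The central stiffness is $1-\rho^2$, whereas the formula of [10] gives $1+\rho^2$ in this limit. The reason is that the averaging in [10] omits the correlation between the fast displacement $z=-(f_2/\omega_2^2)\cos\omega_2t$ and the fast force. In the variables of that paper the omitted force is

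$$\langle-2\mu yzf_2\cos\omega_2t\rangle=\mu f_2^2y/\omega_2^2=2\omega_0^2\rho^2y,$$

which is exactly the difference.

**Arbitrarily strong drive.** For $\rho\ge2$ put $\rho=\delta^{-2}$ and $(y,U,w,B)=(\tilde y,\tilde U,\tilde w,\tilde B)/\delta$. With $\tilde M(U)=\delta^2U+U^3/3$ and $\tilde m=\delta^2+\tilde U^2$, Eqs. (3) and (4) become

$$\tilde M(\tilde U)=\tilde M(\tilde y)-\sqrt2\delta\epsilon\cos\theta+\delta^2\epsilon^2\tilde w,\qquad v=\frac{\sqrt2\sin\theta+\delta\epsilon\tilde w'}{\tilde m},$$

$$\tilde w''=\tilde U(v^2-1)-\gamma\delta v-\tilde B,$$

$$A_1=\frac{\gamma\delta^2-2\delta\tilde Uv}{\tilde m},\qquad A_0=\frac{\delta^2(1-v^2)}{\tilde m}+\frac{2\delta^2\tilde Uv(2\tilde Uv-\gamma\delta)}{\tilde m^2}.$$

These equations are analytic on the compact range $\delta^2\le\frac12$, $\frac12\le\tilde y\le2$, which includes $\rho=\infty$. At $\epsilon=0$, $\tilde B$ has the simple zero $\tilde y=\sqrt{1-\delta^2}$. The preceding construction therefore works for all $\rho\ge2$ under one smallness condition on $\epsilon$. By uniqueness it continues the side states already found.

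The function $\delta^2D=\Delta/\langle(1+\epsilon^2\phi)/\tilde m\rangle$ is analytic and even in $\epsilon$. It is also even in $\delta$, by the symmetry $(\delta,\theta,v)\to(-\delta,\theta+\pi,-v)$. At $\delta=0$ we have $\tilde m=1$ and $A_0=A_1=0$, so it equals $\lambda^2$.

Thus $\delta^2(D-D_0)$ vanishes both at $\delta=0$ and at $\epsilon=0$, and is divisible by $\delta^2\epsilon^2$. It follows that $F$ is analytic in $1/\rho$ up to $1/\rho=0$. In particular, $F$ and its $\rho$-derivatives are bounded on the whole side branch.

**Stability.** The zeros of $D_0$ lie in a fixed disc, provided that $\rho\le R$ on the central branch. By Rouché's theorem, $\Delta$ has two zeros $\lambda_{1,2}$ in a larger disc, real or mutually conjugate. Each gives a Floquet solution, and at a double zero $\partial_\lambda\zeta$ is a second solution. The multipliers are therefore $e^{\lambda_{1,2}T}$, and

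$$\lambda_1+\lambda_2=-\gamma\langle1/m\rangle<0.$$

The quotient $\Delta/[(\lambda-\lambda_1)(\lambda-\lambda_2)]$ is close to $1$ on the boundary of the disc, and hence inside it. A state is thus asymptotically stable if $\Delta(0)>0$ and a saddle if $\Delta(0)<0$.

Differentiating Eq. (5) in $y$ gives $\mathcal L(m(y)+\epsilon^2w_y)=-B_y$, so $\Delta(0)=-B_y/m(y)$. At the central state, $B_y=b$ has the sign of $\rho-\rho_c$. At the side states with $\rho\le R$, $B_y=2y^2\partial_qb<0$. For $\rho\ge2$ they have $D(0)\ge2-O(\epsilon^2)>0$.

The two expressions in (8) agree at $\rho=1$, so replacing $\rho_c$ by $1$ costs only $O(\epsilon^2)$. Taking $R=3$, we have proved the following.

**Result 1.** *There are $\epsilon_0,C>0$, depending only on $\gamma$ and $\nu$, such that the following holds for $\epsilon\le\epsilon_0$ and all $\mu>0$, $f_2\ge0$. The central state is stable for $\rho<\rho_c$, and the two side states are stable for every $\rho>\rho_c$. Along these branches $|1/\chi-X(\rho)-i\gamma\nu|\le C\epsilon^2$, and hence*

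$$\boxed{Q_{\rm w}=\frac{1+O(\omega_0^2/\omega_2^2)}{\sqrt{\omega_0^4X(\rho)^2+\alpha^2\omega_1^2}},\qquad X(\rho)=\begin{cases}1-\nu^2-\rho^2,&\rho\le1,\\ 4-4/\rho-\nu^2\rho,&\rho\ge1.\end{cases}} \tag{9}$$

**Counting the resonances.** The maxima of $Q_{\rm w}$ are the minima of $S=|D(i\nu)|^2$. Let $\nu<1$ and $s=\sqrt{1-\nu^2}$. Then $X$ falls from $s^2$ to $-\nu^2$ on $[0,1]$, rises to $4(1-\nu)>0$ at $\rho=2/\nu$, and then falls to $-\infty$. Its zeros are

$$\rho_1=s,\qquad \rho_2=\frac2{1+s},\qquad\rho_3=\frac2{1-s}. \tag{10}$$

Use $\rho^2$ as the variable on the central branch and $\rho$ on the side branch. The critical points of $X^2$ are three nondegenerate minima at the $\rho_j$ and a nondegenerate maximum at $2/\nu$. Its one-sided derivatives at $\rho=0$ and $\rho=1$ are nonzero, and both points are local maxima.

These properties pass to $S$, which is $O(\epsilon^2)$-close to $X^2+\gamma^2\nu^2$ in $C^2$ on bounded parts of each branch. For large $\rho$ we have $\partial_\rho S=2XX'+O(\epsilon^2\rho)>0$, so no further extremum appears.

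Now let $\nu>1$. On the central branch, $\partial S/\partial(\rho^2)=2(\nu^2-1+\rho^2)+O(\epsilon^2)>0$. For $\rho\ge1$,

$$-X-(\nu^2-1)=\frac{(\rho-2)^2}{\rho}+(\nu^2-1)(\rho-1)$$

has a positive lower bound. Since $Q_{\rm w}=Q_0$ exactly at $\rho=0$, we obtain the following.

**Result 2.** *Let $\epsilon$ be small in terms of $\gamma$ and $\nu$, and consider the branches of Result 1. If $\omega_1<\omega_0$, then $Q_{\rm w}$ has exactly three local maxima on $0\le\rho<\infty$. They satisfy*

$$\mu f_2^2=2\omega_0^2\omega_2^2\,[\rho_j^2+O(\epsilon^2)],\qquad Q_{\rm w}=\frac{1+O(\epsilon^2)}{\alpha\omega_1}.$$

*If $\omega_1>\omega_0$, then $Q_{\rm w}<Q_0$ for all $\mu,f_2>0$.*

For example, take $\omega_0=0.5$, $\alpha=0.2$ and $\omega_1=0.3$. The limiting peaks lie at $\rho=4/5$, $10/9$ and $10$. Their height is $50/3$, while $Q_0\approx5.85$.

Equation (9) also determines the useful range of $\mu$ at fixed $f_2$. For $\nu<1$, the limiting condition for amplification is $|X|<s^2$. Write $r_\pm(k)=(k\pm\sqrt{k^2-16\nu^2})/(2\nu^2)$. The condition holds exactly on $0<\rho<r_+(5-\nu^2)$ with the following intervals removed:

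- $[r_-(3+\nu^2),\,r_+(3+\nu^2)]$, in all cases;
- $[\sqrt2s,\,r_-(5-\nu^2)]$, if $\nu^2\ge\frac12$.

**Arbitrary initial conditions.** Other attractors could in principle have a different response. We exclude this for $0\le\rho,h\le R$. Constants may now depend on $R$, but not on $\epsilon$. Put

$$p=\dot u-\frac am,\qquad\sigma=\sqrt m\,p,\qquad\psi(u)=\frac\gamma2\operatorname{arsinh}u-\sqrt2R\arctan u.$$

Equation (2) gives $\sqrt m\,\dot\sigma=(au/m-\gamma)\dot u-u+h\cos\nu t$. The function $W=\frac12(\sigma^2+u^2)+\sigma\psi$ tends to infinity with $|(u,\sigma)|$, and

$$\dot W=\Big(p+\frac{\psi}{\sqrt m}\Big)\Big[\Big(\frac{au}m-\gamma\Big)\dot u+h\cos\nu t\Big]+\frac{au}m-\frac{u\psi}{\sqrt m}+p\dot u\Big(\frac\gamma2-\frac{\sqrt2R}{\sqrt m}\Big).$$

Here $au/m\le\sqrt2R/\sqrt m$, and both $\dot u-p$ and $\psi/\sqrt m$ are bounded. Hence

$$\dot W\le-\frac\gamma2p^2+C(1+|p|)-\frac{u\psi}{\sqrt m}. \tag{11}$$

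Since $u\psi/\sqrt m\to+\infty$ as $|u|\to\infty$, we have $\dot W\le-1$ outside a compact set. Every solution therefore exists for all later times and ends in a bounded region of the $(u,\dot u)$ plane that is independent of $\Omega$.

Choose $Y$ large enough to cover this region. Since $U=y+O(\epsilon)$ and $U_y=1+O(\epsilon)$, the relation $u=U(y,\Omega t)$ defines an exact slow variable $y(t)$, with $\dot y$ bounded. Put $\Phi=M(y)+\epsilon^2w(y,\Omega t)$. Equations (2) and (4) give

$$\Phi_y\ddot y+(\Phi_{yy}-UU_y^2)\dot y^2+[2\Phi_{ty}+(\gamma-2Uv)U_y]\dot y=B+h\cos\nu t.$$

With $m=m(y)$ and $\eta^2=\dot y^2+B^2+h^2$, this reads

$$m\ddot y+y\dot y^2+(\gamma-2ay/m)\dot y=B+h\cos\nu t+O(\epsilon\eta).$$

In particular $\ddot y=O(\eta)$. Define

$$E=\frac12m\dot y^2-\int_0^yB\,dy+2\sqrt2\rho\epsilon\cos\Omega t\;\frac{y\dot y^2}{m}.$$

The last term cancels the oscillating part of the damping, and we find

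$$\dot E=-\gamma\dot y^2+h\dot y\cos\nu t+O(\epsilon\eta^2). \tag{12}$$

Also $\frac d{dt}(m\dot yB)\ge\frac12B^2-C(\dot y^2+h^2)$. For a small fixed $k>0$ and small $\epsilon$, the bounded function $\mathcal E=E-km\dot yB$ therefore obeys

$$\dot{\mathcal E}\le-c(\dot y^2+B^2)+Ch^2,\qquad c>0. \tag{13}$$

If $h=0$, then $\dot y^2+B^2$ is integrable and has a bounded derivative. It tends to zero, so $y$ tends to a zero $y_j$ of $B$.

Next let $\rho\ne\rho_c$ and let $h>0$ be small. Fix disjoint discs about the points $(y_j,0)$, small enough for the persistence theorem to apply. Outside the set $\Sigma_h=\{c(\dot y^2+B^2)\le2Ch^2\}$ we have

$$\dot{\mathcal E}\le-\tfrac c2(\dot y^2+B^2)\le-Ch^2,$$

so $\Sigma_h$ is visited at arbitrarily late times. As $h\to0$, $\Sigma_h$ shrinks to the centres of the discs, where $\mathcal E$ takes at most two values.

An excursion from $\Sigma_h$ that leaves a disc crosses a fixed annulus at bounded speed. It therefore lowers $\mathcal E$ by an amount independent of $h$. For small $h$ it must lead from the higher of the two values to the lower, and this can happen only once. The solution finally stays in one disc and converges to the continuation of that fast state. The initial data attracted to the saddle form a curve.

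Finally, let $0<h\le R$ be arbitrary. An overbar denotes a limit of time averages along a sequence that realizes the limsup in $Q$, passing to a subsequence if necessary. Equation (13) gives $\overline{\eta^2}=O(h^2)$. For $Z=\overline{\dot ye^{-i\nu t}}$, Bessel's inequality and Eq. (12) give

$$2\gamma|Z|^2\le\gamma\overline{\dot y^2}\le h|Z|+O(\epsilon h^2).$$

Hence $|\overline{ye^{-i\nu t}}|=|Z|/\nu\le h(1+O(\epsilon))/(2\gamma\nu)$.

To return from $y$ to $u$, let $G(y,\theta)$ be the periodic solution of $(\Omega\partial_\theta-i\nu)G=U-y$. It has $G_y=O(\epsilon)$. Averaging $\frac d{dt}(Ge^{-i\nu t})$ gives

$$\overline{(u-y)e^{-i\nu t}}=-\overline{G_y\dot ye^{-i\nu t}}=O(\epsilon h).$$

**Result 3.** *Let $0\le\rho\le R$, and let $\epsilon$ be small in terms of $\gamma,\nu,R$.*

*(a) For $f_1=0$, every solution converges to the central state or to a side state.*

*(b) For fixed $\epsilon$, $\rho\ne\rho_c$ and sufficiently small $h$, almost every initial condition has $Q=Q_{\rm w}+O(h)$, with $Q_{\rm w}$ given by Eq. (9).*

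*(c) For all $0<h\le R$, every solution has $Q\le(1+O(\epsilon))/(\alpha\omega_1)$.*

## 4 Finite-frequency analysis

The constant $\epsilon_0$ has not been computed, and the main example of [10] has $\Omega=9$. We therefore give estimates valid for every $\Omega\ge9$. Write $g=1/m$ and $\|z\|=\langle|z|^2\rangle^{1/2}$. Call a fast state *regular* if it has no zero, or if $3u^2<1$ throughout.

**A moment inequality.** We first show that every regular state satisfies

$$\langle g^2\rangle+\frac\Gamma3\le\frac1{\langle m\rangle},\qquad\Gamma=\langle(3u^2-1)_+\,g^3\dot u^2\rangle. \tag{14}$$

Let $q=\langle u^2\rangle$. If $3u^2\le1$ throughout, then $\Gamma=0$ and $g^2\le1-u^2$. So (14) follows from $1-q\le1/(1+q)$.

Consider now any nonzero state with $u\ge0$; the case $u\le0$ is symmetric. Averaging Eq. (2) gives $\langle u\dot u^2\rangle=\langle u\rangle$. Thus $z=u^{3/2}$ has $\|\dot z\|^2=\frac94\langle u\rangle$. Put $\beta=\langle z\rangle^{2/3}$, so that $\langle u\rangle\le\beta\le\sqrt q$. The Cauchy–Schwarz inequality for the Fourier series gives

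$$|z-\langle z\rangle|\le d\|\dot z\|\le\tfrac32d\sqrt\beta,\qquad d=\frac{\pi}{\sqrt3\,\Omega}<0.202.$$

Consequently

$$-\tfrac32d\le u-\beta\le d,\qquad\max u-\min u<0.51. \tag{15}$$

Suppose that $u>0$ and $\max u>1/\sqrt3$. Then (15) gives $\max u\le2\sqrt q$. The function $f(u)=u/(1+u^2)^2$ satisfies

$$-(\ln f)'=\frac{3u^2-1}{u+u^3}\le\frac54,$$

because $5u^3-12u^2+5u+4=(u-1.4)^2(5u+2)+0.8u+0.08>0$.

Along the state we therefore have $f(u)\le2f(\sqrt q)$. For $u\ge\sqrt q$ this follows from $u\le2\sqrt q$, and for $u\le\sqrt q$ it follows from $e^{1.25\times0.51}<2$. Since $3u^2-1\le u^2m$,

$$\Gamma\le\Lambda:=\langle u^2g^2\dot u^2\rangle\le2f(\sqrt q)\langle u\rangle\le\frac{2q}{(1+q)^2}.$$

The Lebedev–Milin inequality [15] states that a smooth real periodic function $\ell$ with Fourier coefficients $\ell_n$ satisfies

$$\ln\langle e^\ell\rangle\le\langle\ell\rangle+\sum_{n\ge1}n|\ell_n|^2.$$

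The sum is at most $\|\dot\ell\|^2/(2\Omega^2)$. Taking $\ell=\ln m$ and $\ell=-2\ln m$ gives

$$(1+q)^2\langle g^2\rangle\le e^{12\Lambda/\Omega^2}\le1+\tfrac8{25}q.$$

In the last step we used $e^x\le1+x/(1-x)$, the exponent being at most $\min(\frac2{27},\frac8{27}q)$. Since $\frac8{25}+\frac23<1$, inequality (14) follows.

**Bound on the response.** If $\zeta$ is multiplied by a constant of modulus one over each period, integration by parts in Eq. (3) gives

$$-\mathrm{Re}\langle g\zeta^*\mathcal L\zeta\rangle=J[\zeta]:=\big\langle g|\dot\zeta|^2-[g^2+(3u^2-1)g^3\dot u^2]\,|\zeta|^2\big\rangle. \tag{16}$$

The damping drops out because it contributes the derivative of $|g\zeta|^2$.

Let the constant be $e^{i\nu T}$, and put $\hat\nu=|e^{i\nu T}-1|/T$. Then

$$\hat\nu^2\max|\zeta|^2\le\langle|\dot\zeta|\rangle^2\le\langle m\rangle\langle g|\dot\zeta|^2\rangle.$$

For $\hat\nu^2\ge3$, inequality (14) yields

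$$J[\zeta]\ge(\hat\nu^2-1)\langle g^2\rangle\max|\zeta|^2. \tag{17}$$

For the forced solution, $J=-\mathrm{Re}\,\chi\le|\chi|$ and $|\chi|^2\le\langle g^2\rangle\max|\zeta|^2$. Hence $|\chi|\le1/(\hat\nu^2-1)$.

A regular state also has no negative multiplier. The corresponding real solution would vanish at some $t_0$ and at $t_0+T$. Its antiperiodic extension from this interval would have $J=0$, contrary to (17) with $\hat\nu=2/T$.

**States connected to rest.** Regularity is an open condition. By (15), a limit of regular states that is not itself regular has a zero and has $\max|u|=1/\sqrt3$. Call it a *boundary state*. For such a state, the Cauchy–Schwarz and Jensen inequalities give

$$P:=\langle(1-3u^2)g^3\dot u^2\rangle\ge\Big(\frac2T\int_0^{1/\sqrt3}\frac{\sqrt{1-3u^2}}{(1+u^2)^{3/2}}\,du\Big)^2\ge\frac{27}{16}\Big(\frac{12}{13}\Big)^3>1.3.$$

Here the weight $\sqrt{1-3u^2}$ has mass $\pi/(4\sqrt3)$ and gives $u^2$ the mean $1/12$.

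Let $z_0=\min|\zeta|$. Wirtinger's inequality for $|\zeta|-z_0$, which has a zero, gives

$$\|\zeta\|^2\le\Big(z_0+\frac29\|\dot\zeta\|\Big)^2\le\Big(\frac1P+\frac{16}{243}\Big)\Big(Pz_0^2+\frac34\|\dot\zeta\|^2\Big).$$

The first factor is below $1$, and $\frac34\le g\le1$. Hence $J[\zeta]>0$ for every nonzero $\zeta$ admitted in (16).

Now keep $u$ fixed and lower $\gamma$ to zero in $\mathcal L$. No multiplier meets the unit circle, and at $\gamma=0$ their product is $1$. A boundary state is therefore a saddle. Thus a continuous family of non-saddle states that starts from rest remains regular.

**Existence at every drive.** Assume $\gamma\le\frac12$. Multiplying Eq. (2) by $u-u_0$, for any constant $u_0$, gives

$$\langle m\dot u^2\rangle+\langle(u-u_0)u(\dot u^2-1)\rangle=\langle a\dot u\rangle\le\rho\|\dot u\|. \tag{18}$$

This bounds the regular states when $\rho$ is bounded. If $3u^2<1$, take $u_0=0$. If $u>0$, take $u_0=\min u$ and use (15) together with $\|\dot u\|^2\ge\min u/\max u$. In both cases $u$ and $\|\dot u\|$ are bounded, and Eq. (2) then bounds $\dot u$.

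A boundary state has $\|\dot u\|\ge2/(\sqrt3T)>1.65$, $\|u\dot u\|\ge1/(3T)$ and $\|u\|\le\frac29\|\dot u\|$. Taking $u_0=0$ in (18), we get

$$\rho\ge\frac{77}{81}\|\dot u\|+\frac{0.45}{\|\dot u\|}>1.8. \tag{19}$$

Next consider a nonzero state $u\ge0$ that has a zero. By (15), $\langle u\rangle\le2.73/\Omega$. Also $\max z\le\frac T2\|\dot z\|<0.29$, so $m<1.2$. Let $V=q-\langle u\rangle^2$. Using $\langle u^3\rangle\ge q^2/\langle u\rangle$, $\langle z\rangle^2\le q\langle u\rangle$ and Wirtinger's inequality for $z-\langle z\rangle$, we find

$$V\Big(1+\frac V{\langle u\rangle^2}\Big)\le\frac9{4\Omega^2},\qquad\text{so}\qquad\sqrt V<\frac{1.35}\Omega.$$

Projecting Eq. (2) on $\sqrt2\cos\Omega t$ now gives

$$\rho\le(1.2\,\Omega+\gamma)\sqrt V+\frac{2\sqrt2\langle u\rangle}\Omega<1.8. \tag{20}$$

By (11) the period map is defined on the whole plane, so we can use the homotopy invariance of its fixed-point index.

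- For $\rho\le1.8$, lower $\rho$ to zero. By (19) no state enters or leaves the regular class. At $\rho=0$ dissipation leaves only the stable rest state. The regular states thus have total index $1$.
- For $\rho\ge1.8$, increase $\Omega$. By (20) no state enters or leaves the class $u>0$. For large $\Omega$, Results 1 and 3(a) leave exactly one positive state, which is stable. The positive states thus have total index $1$.

A regular saddle has positive multipliers and hence index $-1$. In both cases, therefore, some regular state is not a saddle.

**Result 4.** *Let $\omega_2\ge9\omega_0$, and suppose that $\hat\omega_1=(\omega_2/\pi)\sin(\pi\omega_1/\omega_2)$ satisfies $\hat\omega_1^2\ge3\omega_0^2$. For all $\mu,\alpha>0$ and $f_2\ge0$, every regular fast state has*

$$Q_{\rm w}\le\frac1{\hat\omega_1^2-\omega_0^2}. \tag{21}$$

*Every state connected to rest through non-saddle fast states is regular. If $\alpha\le\omega_0/2$, then for every $\mu$ and $f_2$ there is a regular state with no multiplier outside the unit circle.*

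The main parameter values of [10] are $\omega_0=0.5$, $\alpha=0.2$, $\omega_1=1$ and $\omega_2=4.5$. They satisfy all these conditions, with $\hat\omega_1^2>0.847$. Equation (21) gives $Q_{\rm w}<1.68$ for every $\mu$ and $f_2$, compared with $Q_0\approx1.29$. The formula of [10] reaches $1/(\alpha\omega_1)=5$, so its peak is not attained on these states of Eq. (1). This does not conflict with the simulations in [10], which integrate the truncated equation.

## 5 Conclusion

We have determined the vibrational resonance of a particle on a rotating parabola without truncating its mass. The fast force softens the central well and then splits it in two. The natural frequency of the slow motion falls from $\omega_0$ to zero, returns to $\omega_0$ at $\rho=2$, and decays again. It therefore meets a signal frequency below $\omega_0$ three times and never meets one above $\omega_0$. The optimal values of the nonlinearity are $\mu\simeq2\omega_0^2\omega_2^2\rho_j^2/f_2^2$, with $\rho_j$ given by Eq. (10).

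Results 1–3 require a sufficiently large fast frequency, whose threshold we have not computed. Result 3 also requires a bounded range of $\rho$. Result 4 has explicit constants, but it concerns weak signals on regular states and does not exclude other attractors at $\omega_2=9\omega_0$.
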